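# The exact range of Bergeron's conjecture on lattice diagram spaces with k holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aval proved that the lattice diagram space $M^k_{i,j}$, obtained by making $k$ holes in a shadow of size $s$, has dimension at most $\binom sk n!$. F. Bergeron conjectured that equality always holds. We determine the values of $k$ for which this is so. The conjecture is true for $k\le5$, and it is false for every $k\ge6$. The counterexamples with six holes are explicit partitions of $40$.

## 1. Introduction

**Definition 1.1.** A partition $\mu$ is identified with its set of cells $\{(a,b)\in\mathbb N^2: b<\mu_{a+1}\}$. For a set $L$ of $n$ cells, put $\Delta_L=\det(x_r^ay_r^b)_{1\le r\le n,\ (a,b)\in L}$. The span of all the partial derivatives of $\Delta_L$ is denoted by $M_L$.

**Definition 1.2.** Let $\mu$ be a partition of $N=n+k$. The *shadow* of $(i,j)\in\mu$ is $\{(a,b)\in\mu:a\ge i,\ b\ge j\}$, and $s$ is its cardinality. We set
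$$M^k_{i,j}=\sum_\Sigma M_{\mu\setminus\Sigma},$$
where $\Sigma$ runs over the $k$-element subsets of the shadow.

The main theorem of Aval [A, Theorem 3.6] is the inequality
$$\dim M^k_{i,j}\le\binom sk n!.\tag{1.1}$$
Bergeron's conjecture [A, Conjecture 3.8] asserts equality. For $k=0$ and $k=s$ this is Haiman's $n!$ theorem [H]. For $k=1$ it is the conjecture of Bergeron, Bergeron, Garsia, Haiman and Tesler [BBGHT]. In related recent work, Guo, Kang, Su and Xiong [GKSX] described the sums and intersections of the spaces obtained by removing one corner of $\mu$.

We prove the following two results.

**Theorem 1.3.** *If $k\le5$, or if $n\le5$, then equality holds in (1.1) for every $\mu$ and every $(i,j)$. Moreover $M^k_{i,j}$ is then a sum of $\binom sk$ regular representations of $\mathcal S_n$.*

**Theorem 1.4.** *For $k=6$, the inequality (1.1) is strict in the two cases*
$$\mu=(7,7,5,5,5,5,3,3),\ (i,j)=(4,0)\qquad\text{and}\qquad\mu=(7,7,7,7,5,5,2),\ (i,j)=(2,2).$$
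*For every $k\ge6$ and every $(i,j)$ with $\lfloor i/2\rfloor+\lfloor j/2\rfloor\ge2$, it is strict for some $\mu$.*

**Thus the conjecture with $k$ holes is true if and only if $k\le5$.** We do not compute the dimension when (1.1) is strict. For $k\geq 6$ we also do not treat the twelve cells $(i,j)$ excluded from Theorem 1.4.

The threshold comes from a classical matrix problem. A parabolic subgroup with blocks of sizes $n$ and $k$ has finitely many nilpotent orbits exactly when $\min(n,k)\le5$ (Murray [M]; see also Boos and Bulois [BB]). The infinite family for blocks $(6,6)$ goes back to Birkhoff.

To connect the two problems we use Koszul complexes on spaces of flags. Complexes of this kind appear in [GNR] and, for flags with one step, in [GKSX]. The other ingredients are the orbit method of Garsia and Haiman [GH], Ginzburg's theorem on the isospectral commuting variety [G], and Teleman's weight argument [Te].

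Section 2 introduces the complexes and proves a vanishing theorem for them. Section 3 contains the proof of Theorem 1.3, and Section 4 treats six holes and more.

## 2. The Koszul complexes

We work over $\mathbb C$, which does not change the dimensions, and we assume $k\le s$. Let $A_d=\mathbb C[x_1,y_1,\dots,x_d,y_d]$, with homogeneous maximal ideal $\mathfrak m$. The word "degree" alone refers to the internal grading, and a star on a graded module denotes the graded dual.

If $W$ is a representation of a group $G$, then $W/G$ is the quotient stack. Its dualizing complex is $\omega^\bullet=\det W^*\otimes\det\mathfrak g\,[\dim W-\dim G]$. Representations are identified with the associated vector bundles.

### 2.1. A deformation of the diagram

Suppose that $\mu$ has $h$ rows and $l$ columns. Let $\Lambda=\mathbb C[\alpha_0,\dots,\alpha_{h-1},\beta_0,\dots,\beta_{l-1}]$, with variables of degree one, and put
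$$x_{[a,a')}=\prod_{a\le c<a'}(x-\alpha_c),\qquad y_{[b,b')}=\prod_{b\le c<b'}(y-\beta_c).$$
Choose points $(a_r,b_r)$ with $h=a_0\ge\dots\ge a_m=0$ and $0=b_0\le\dots\le b_m=l$, such that $\mathbb N^2\setminus\mu=\bigcup_r((a_r,b_r)+\mathbb N^2)$. We require indices $r_0<r_1$ with $b_{r_0}=j$ and $a_{r_1}=i$. The lattice points on the boundary path of $\mu$ give such a choice.

Let $Z$ be the scheme defined by the polynomials $g_r=x_{[0,a_r)}y_{[0,b_r)}$. The identities $y_{[b_{r-1},b_r)}g_{r-1}=x_{[a_r,a_{r-1})}g_r$ show that they form a Gröbner basis. So $\mathcal O_Z$ is free over $\Lambda$, with basis the monomials of $\mu$.

Let $\Omega$ be the $\Lambda[x,y]$-module with generators $v_1,\dots,v_m$ and relations
$$\rho_r=y_{[b_r,b_{r+1})}v_{r+1}-x_{[a_r,a_{r-1})}v_r\qquad(0\le r\le m),\tag{2.1}$$
where $v_0=v_{m+1}=0$. We set $\deg v_r=2-a_{r-1}-b_r$, so that $\deg\rho_r=2-a_r-b_r$.

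The maximal minors of (2.1) are the $\pm g_r$. By the Hilbert–Burch theorem, $\Omega=\operatorname{Hom}_\Lambda(\mathcal O_Z,\Lambda)$. It is therefore free over $\Lambda$, with a basis element of degree $-a-b$ for each $(a,b)\in\mu$.

Call $v_r$ *inner* if $r_0<r\le r_1$, and call $\rho_r$ *inner* if $r_0\le r\le r_1$. The others are *outer*. There are $m_1=r_1-r_0$ inner generators and $m_1+1$ inner relations. There are $m_2=m-m_1$ outer generators and $m_2$ outer relations, and the outer relations involve only outer generators. The quotient of $\Omega$ by the outer generators is the analogous module for the shadow. It is free of rank $s$.

### 2.2. Flags of submodules

Let $p,q\ge0$, with $q\le s$ and $d=p+q\le N$. Let $V=\mathbb C^d$, and let $U$ be the span of the first $p$ basis vectors. Let $B$ be the upper triangular group, $\mathfrak b$ its Lie algebra, and $\mathfrak n$ the nilradical. Put
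$$W=\mathfrak b^2\oplus W_v,\quad W_v=V^{\oplus m_1}\oplus U^{\oplus m_2},\qquad E=\mathfrak n\oplus E_\rho,\quad E_\rho=V^{\oplus(m_1+1)}\oplus U^{\oplus m_2}.$$
A point of $W$ consists of two matrices $X,Y$ and of vectors $v_r$, the outer ones lying in $U$. Substituting in (2.1) gives a $B$-equivariant map
$$\sigma=([X,Y],\rho_0,\dots,\rho_m):W\times\operatorname{Spec}\Lambda\longrightarrow E.$$
Let $\mathcal K=\bigwedge E^*$ be its Koszul complex, in nonpositive cohomological degrees. It is graded by giving degree $1$ to the entries of $X,Y$ and degree $\deg v_r$ to the coordinates of $v_r$. The ring $A_d$ acts through the diagonal entries of $X$ and $Y$.

Let $W^s\subset W$ be the open set where the $v_r$ generate $V$ under $X,Y$. The group $B$ acts freely on it. The quotient $Q=W^s/B$ is a smooth quasi-projective variety: it is closed in a flag bundle over the geometric quotient of all generating tuples by $GL(V)$. Note that $\dim Q=\dim E$.

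**Definition 2.1.** We put $\mathcal H_{p,q}=R\Gamma(Q\times\operatorname{Spec}\Lambda,\mathcal K)$. Its derived fibre at $\alpha=\beta=0$ is denoted by $\bar{\mathcal H}_{p,q}$.

The zero scheme $F_{p,q}$ of $\sigma$ in $Q\times\operatorname{Spec}\Lambda$ parametrizes chains of submodules
$$\Omega=\Omega_d\supset\Omega_{d-1}\supset\dots\supset\Omega_0$$
with quotients of rank one, such that $\Omega_p$ contains the outer generators. It is projective over $\Lambda$. Hence $\mathcal H_{p,q}$ has finitely generated cohomology.

Let $\mathcal T_{p,q}$ be the set of sequences of $d$ distinct cells of $\mu$ whose last $q$ terms lie in the shadow.

**Lemma 2.2.**

(a) *$F_{p,q}$ is connected, and every function of degree zero on it takes a single value.*

(b) *Over the fraction field of $\Lambda$, $\mathcal H_{p,q}$ is the algebra of functions on $\mathcal T_{p,q}$. The pair $(x_r,y_r)$ takes the value $(\alpha_a,\beta_b)$ when the $r$-th cell is $(a,b)$.*

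*Proof.* At $\alpha=\beta=0$, each successive submodule is chosen in a nonempty projective space. So this fibre is connected and projective. By properness, every orbit of the grading action of $\mathbb C^*$ has a limit in it. This proves (a).

Generically, $\Omega$ is the sum of the simple modules at the distinct points $(\alpha_a,\beta_b)$. So $F_{p,q}$ is generically the reduced set $\mathcal T_{p,q}$. It has the expected dimension there, and $\mathcal K$ resolves its structure sheaf. ∎

*For the rest of this section, $\alpha=\beta=0$.* Put
$$L=\det E\otimes\det W^*\otimes\det\mathfrak b,\qquad\text{so that}\qquad\mathcal K\otimes L=R\mathcal Hom(\mathcal K,\omega^\bullet).$$
As a character, $L$ is $\det V$. The difference $\sum\deg v_r-\sum\deg\rho_r$ equals $i+j-2$ for the inner terms and $-i-j$ for the outer ones. Hence $L$ is placed in degree
$$2d+d(i+j-2)-p(i+j)=q(i+j).\tag{2.2}$$
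Since $\mathcal K$ has proper support on $Q$, Serre duality gives $R\Gamma(Q,\mathcal K\otimes L)=\bar{\mathcal H}_{p,q}^*$. We shall compare this complex with
$$\mathcal D=R\Gamma(W/B,\mathcal K\otimes L).$$

### 2.3. The unstable points

For $J\subseteq\{1,\dots,d\}$ put $p'=|J\cap\{1,\dots,p\}|$, $q'=|J|-p'$ and $c=d-|J|$.

**Proposition 2.3.** *Restriction to $Q$ fits into an exact triangle $\mathcal D^u\to\mathcal D\to\bar{\mathcal H}^*_{p,q}$ of graded $A_d$-complexes, in which $\mathcal D^u$ is an iterated extension of the complexes*
$$\bar{\mathcal H}^*_{p',q'}\otimes A_c(-2c)[c],\qquad J\subsetneq\{1,\dots,d\}.\tag{2.3}$$
*The variables indexed by $J$ act on the first factor, and the others on the second.*

*Proof.* Let $W_J$ be the locus where the subspace generated by the $v_r$ under $X,Y$ lies in the $B$-orbit of the coordinate subspace $V_J$. Ordered by $|J|$ and then by the Bruhat order, these loci stratify $W$, with open stratum $W^s$. It suffices to identify (2.3) with the equivariant local cohomology of $\mathcal K\otimes L$ along $W_J$.

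Let $\lambda$ be the one-parameter subgroup with weight $0$ on $V_J$ and weight $1$ on the other basis vectors. We denote its weight spaces by the subscripts $-,0,+$. The stabilizer of $V_J$ is $B_J=B_0\ltimes\exp\mathfrak b_-$, and
$$W_J=B\times_{B_J}(W_-\times W_0^s),\qquad W_0^s=W^s_{p',q'}\times(\mathfrak b'')^2,$$
where $\mathfrak b''$ is the Borel subalgebra of $\mathfrak{gl}_c$. Thus $W_J$ is smooth. Along $W_0^s$ its normal bundle is $\nu=W_+/\mathfrak b_+$. Since $\mathfrak n_+=\mathfrak b_+$, and $E_\rho$ has one more copy of $V$ than $W_v$, we have
$$\dim E_+=\operatorname{rk}\nu+c.\tag{2.4}$$

The local cohomology sheaf of a vector bundle $\mathcal E$ along $W_J$ lies in cohomological degree $\operatorname{rk}\nu$. It is filtered by the bundles $\det\nu\otimes\operatorname{Sym}^e\nu\otimes\mathcal E$, for $e\ge0$. To compute cohomology on $W_J/B$, we restrict to $W_-\times W_0^s$, push forward to $W_0^s$, form the Chevalley–Eilenberg complex of $\mathfrak b_-$, and take $B_0$-equivariant cohomology. Only $\lambda$-weight zero contributes, because $\lambda$ is central in $B_0$ and fixes $W_0^s$.

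The bundles $\nu$, $W_-^*$, $\mathfrak b_-^*$ and $E_-^*$ have weight $1$, while $E_+^*$ has weight $-1$. By (2.4), $\det\nu\otimes L$ has weight $\dim E_+$. So the whole part of weight zero is
$$\det\nu\otimes L\otimes\det E_+^*\otimes\textstyle\bigwedge E_0^*\,[c],$$
with the Koszul differential of $\sigma|_{W_0^s}$.

Since $E_-=\mathfrak b_-$ and $W_-=\mathfrak b_-^2$, the line $\det E_-\otimes\det W_-^*\otimes\det\mathfrak b_-$ is trivial and has degree zero. The line bundle above is therefore $\det E_0\otimes\det W_0^*\otimes\det\mathfrak b_0=L_{p',q'}(-2c)$.

It remains to see that the factor $(\mathfrak b'')^2$ contributes $A_c$. Its off-diagonal coordinates, its Koszul generators and its Chevalley–Eilenberg generators all have negative roots as torus weights. So none of them occurs in a torus invariant. ∎

### 2.4. Commuting nilpotent pairs

Let $P$ be the stabilizer of $U$, with Lie algebra $\mathfrak p$ and Levi quotient $\mathfrak l=\mathfrak{gl}_p\times\mathfrak{gl}_q$. Consider the Koszul complex of $[X,Y]\in\mathfrak n$ on $P\times_B\mathfrak b^2$, and let $\mathcal R$ be its derived direct image on $\mathfrak p^2$.

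We use the following theorem. It is the "DG resolution" of [G] (see §1.4 there, and [BG, §2]).

**Theorem 2.4 (Ginzburg).** *Let $G$ be a connected reductive group, with Borel subgroup $B_G$ and Cartan algebra $\mathfrak t$. On $G\times_{B_G}\mathfrak b_G^2$, form the Koszul complex of the commutator, viewed as a section of the bundle of nilradicals. Its derived direct image on $\mathfrak g^2\times\mathfrak t^2$ lies in cohomological degree zero, and it is the structure sheaf of the normalization $\mathfrak X$ of the isospectral commuting variety.*

The Weyl group acts on $\mathfrak X$ over $\mathfrak g^2$, compatibly with its action on $\mathfrak t^2$.

**Lemma 2.5.** *The complex $\mathcal R$ has no positive cohomology. It carries an action of $\mathcal S_p\times\mathcal S_q$ which commutes with $P$ and $\mathbb C[\mathfrak p^2]$, preserves degrees, permutes the variables of $A_d$, and fixes the unit $\mathcal O\to\mathcal R$.*

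*Proof.* Let $C_{\mathfrak p}$ and $C_{\mathfrak l}$ be the Koszul dg algebras of the commutator maps $\mathfrak p^2\to\mathfrak p$ and $\mathfrak l^2\to\mathfrak l$. The first is semi-free over the second. The subspaces $\mathfrak b$ and $\mathfrak n$ are the preimages of the corresponding subspaces of $\mathfrak l$. So our Koszul complex is obtained from Ginzburg's complex for $\mathfrak l$ by applying $C_{\mathfrak p}\otimes_{C_{\mathfrak l}}-$.

By Theorem 2.4 and truncation, the derived sections of Ginzburg's complex are equivalent to $\mathbb C[\mathfrak X]$ as an equivariant dg module over $C_{\mathfrak l}\otimes A_d$. Hence $\mathcal R\simeq C_{\mathfrak p}\otimes_{C_{\mathfrak l}}\mathbb C[\mathfrak X]$. The group acts on the second factor. ∎

The direct image of $\mathcal K$ on $(\mathfrak p^2\times W_v)/P$ is $\mathcal G=\mathcal R\otimes\operatorname{Kos}(\rho)$, where $\operatorname{Kos}(\rho)$ is the Koszul complex of the relations. This also holds over $\Lambda$, and the condition defining $W^s$ does not involve the flag. So $\mathcal S_p\times\mathcal S_q$ acts on $\mathcal H_{p,q}$. Generically this is the permutation action on $\mathcal T_{p,q}$, since the functions on that set are generated by the variables.

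Let $\mathfrak N\subset\mathfrak p^2$ be the variety of commuting nilpotent pairs. Put $\varepsilon=0$ if $\min(p,q)\le5$, and $\varepsilon=1$ if $\min(p,q)=6$.

**Lemma 2.6.** *If $d\ge1$ and $\min(p,q)\le6$, then $\dim\mathfrak N\le\dim\mathfrak p-1+\varepsilon$.*

*Proof.* By transposition we may assume $p\le q$. We use the classification of strictly upper triangular $p\times p$ matrices under upper triangular conjugation [BH, K]. There are finitely many orbits for $p\le5$, and the orbits depend on at most one parameter for $p=6$. So some constructible set $C$ of dimension at most $\varepsilon$ meets every orbit.

Let $Y\in\mathfrak p$ be nilpotent. Refine the subspaces $U\cap Y^rV$ to a $Y$-stable complete flag of $U$. After conjugation by $P$, this flag is the standard one and $Y|_U\in C$. We claim that the $P$-orbit of $Y$ is determined by this element of $C$, the Jordan type of $Y$, and the numbers $\dim(U\cap Y^rV)$.

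This is a form of Ulm's theorem, and we include the argument. Two matrices with the same data give isomorphic $\mathbb C[Y]$-modules $V,V'$ and an isomorphism $\phi:U\to U'$ matching $U\cap Y^rV$ with $U'\cap Y^rV'$. The component of $\phi$ in a summand $\mathbb C[Y]/(Y^r)$ of $V'$ kills $U\cap Y^rV$. It extends to $V/Y^rV$, because $\mathbb C[Y]/(Y^r)$ is self-injective. Thus $\phi$ extends to $\phi_1:V\to V'$, and likewise $\phi^{-1}$ extends to $\phi_2:V'\to V$.

The Fitting summand of $V$ on which $\phi_2\phi_1$ is invertible contains $U$. The map $\phi_1$ sends it isomorphically onto a summand of $V'$. The complements are isomorphic by the Krull–Schmidt theorem, and the claim follows.

The commuting pairs with $Y$ in a given $P$-orbit form a set of dimension $\dim\mathfrak p$. Requiring $X$ to be nilpotent lowers this dimension, because the centralizer of $Y$ is a vector space containing the identity. Letting the element of $C$ vary adds at most $\varepsilon$. ∎

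**Proposition 2.7.** *If $d\ge1$ and $\min(p,q)\le6$, then $H^e_{\mathfrak m}(\mathcal D)=0$ for $e<1-\varepsilon$.*

*Proof.* The ideal $\mathfrak m$ is the radical of the ideal generated by the traces of the positive powers of $X$ and of $Y$. The complex $\mathcal G$ is supported on commuting pairs. Grothendieck duality for the projective map $P\times_BW\to\mathfrak p^2\times W_v$ therefore gives
$$R\Gamma_{\mathfrak m}\mathcal D=R\operatorname{Hom}_{(\mathfrak p^2\times W_v)/P}\big(\mathcal G,\ \underline{R\Gamma}_{\mathfrak N\times W_v}\,\omega^\bullet\big).\tag{2.5}$$
Let $w=\dim W_v$. Here $\omega^\bullet$ is a line bundle in cohomological degree $-\dim\mathfrak p-w$. By Lemma 2.6, $\mathfrak N$ has codimension at least $\dim\mathfrak p+1-\varepsilon$. So the second argument of (2.5) lies in cohomological degrees $\ge1-\varepsilon-w$.

The complex $\mathcal G$ is filtered by the complexes $\mathcal R\otimes\bigwedge^rE_\rho^*[r]$. By Lemma 2.5, the $r$-th one contributes only in cohomological degrees $\ge r+1-\varepsilon-w$.

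The scalar matrices act trivially on $\mathfrak p^2$ and on $\mathcal R$. They act with weights at most $r-w$ on $\bigwedge^rE_\rho\otimes\det W_v^*\otimes\mathbb C[W_v]$. So the $r$-th contribution vanishes unless $r\ge w$. ∎

### 2.5. Vanishing and generators

**Proposition 2.8.**

(a) *If $\min(p,q)\le6$, then $\bar{\mathcal H}_{p,q}$ has no positive cohomology, and the restriction map $H^0_{\mathfrak m}(\mathcal D)\to H^0(\bar{\mathcal H}_{p,q})^*$ is injective.*

(b) *If $\min(p,q)\le5$, then $H^0(\bar{\mathcal H}_{p,q})$ is generated in degree zero over $A_d$.*

*Proof.* We use induction on $d$. For $d=0$, both $\mathcal D$ and $\bar{\mathcal H}$ are $\mathbb C$.

Let $d\ge1$. By induction, the local cohomology of (2.3) at $\mathfrak m$ vanishes in cohomological degrees below $c$. In cohomological degree $c$ it is
$$H^0(\bar{\mathcal H}_{p',q'})^*\otimes A_c^*.\tag{2.6}$$
Since $c\ge1$, we get $H^e_{\mathfrak m}(\mathcal D^u)=0$ for $e\le0$. The cohomology of $\bar{\mathcal H}^*_{p,q}$ has finite length, so it equals its local cohomology. Propositions 2.3 and 2.7 now give (a).

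If $\min(p,q)\le5$, then also $H^0_{\mathfrak m}(\mathcal D)=0$. So $H^0(\bar{\mathcal H}_{p,q})^*$ embeds in $H^1_{\mathfrak m}(\mathcal D^u)$. The latter is an iterated extension of submodules of the modules (2.6) with $c=1$, whose socles lie in degree zero by induction. Hence the socle of $H^0(\bar{\mathcal H}_{p,q})^*$ lies in degree zero. This is (b). ∎

## 3. The equality

### 3.1. Ideals and sets of points

Put $f=x_{[0,i)}y_{[0,j)}$ and $\mathbf f=\prod_{r>n}f(x_r,y_r)$. Let
$$\Gamma=\prod_{r=n+1}^N\partial_{x_r}^i\partial_{y_r}^j\,\Delta_\mu .$$
This polynomial is nonzero because $k\le s$. Its degree is $D=\deg\Delta_\mu-k(i+j)$. We write $\operatorname{Ann}\Gamma\subset A_N$ for its annihilator under differentiation.

By [A, Proposition 3.3], the annihilator of $M^k_{i,j}$ is $A_n\cap\operatorname{Ann}\Gamma$. By Weyl's theorem, the $\mathcal S_k$-invariants in the last $k$ pairs of variables are generated by polarized power sums. The power sums of positive degree in all $N$ pairs kill $\Delta_\mu$. Hence $A_n$ maps onto the $\mathcal S_k$-invariants of $A_N/\operatorname{Ann}\Gamma$, and
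$$(M^k_{i,j})^*\cong(A_N/\operatorname{Ann}\Gamma)^{\mathcal S_k}.\tag{3.1}$$

For a subscheme $Z'$ of length $N$ in the plane, consider the linear form
$$\ell_{Z'}:A_N=\mathbb C[x,y]^{\otimes N}\longrightarrow\textstyle\bigwedge^N\mathcal O_{Z'}\cong\mathbb C.\tag{3.2}$$
It is defined in flat families. For the monomial scheme of $\mu$, it is a nonzero multiple of $\phi\mapsto(\phi(\partial)\Delta_\mu)(0)$.

Let $\mathcal T=\mathcal T_{n,k}$, and let $O_k$ be the image of $\Lambda\otimes A_N$ in the $\Lambda$-valued functions on $\mathcal T$. Inside $\mathcal T_{N,0}$, the set $\mathcal T$ is the locus where $\mathbf f\ne0$. So if $\phi$ vanishes on $\mathcal T$, then $\ell_Z(\mathbf f\phi\psi)=0$ for all $\psi$. Setting $\alpha=\beta=0$ gives a surjection
$$O_k/\Lambda_+O_k\longrightarrow A_N/\operatorname{Ann}\Gamma.\tag{3.3}$$
This is Aval's argument for (1.1), written over $\Lambda$.

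### 3.2. Duality

**Proposition 3.1.** *If $\min(n,k)\le6$, then $\mathcal H_{n,k}$ is a free $\Lambda$-module $H$ in cohomological degree zero. The $A_N$-module $\bar H=H/\Lambda_+H$ admits an isomorphism onto $\bar H^*$ which lowers degrees by $D$.*

*Proof.* Set $\alpha=\beta=0$. Write a homogeneous basis of $\Omega$ in terms of $x,y$ and the $v_r$. Substitute $X,Y$, and take the exterior product of the resulting $N$ vectors. This gives a section $\delta$ of $\det V$ of degree $-\deg\Delta_\mu$.

On the zero scheme of $\sigma$ in $Q$, the map $\Omega\to V$ is an isomorphism, so $\delta$ does not vanish there. Multiplication by $\delta$ is therefore a quasi-isomorphism $\mathcal K\to\mathcal K\otimes L$ on $Q$. By (2.2), it gives an isomorphism $\bar{\mathcal H}_{n,k}\cong\bar{\mathcal H}^*_{n,k}$ of degree $-D$.

By Proposition 2.8(a), $\bar{\mathcal H}_{n,k}$ has no positive cohomology. By duality it has no negative cohomology. The graded Nakayama lemma completes the proof. ∎

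### 3.3. Conclusion

**Theorem 3.2.** *If $\min(n,k)\le5$, then $O_k$ is free over $\Lambda$ and (3.3) is an isomorphism.*

*Proof.* The module $H$ is free, so it embeds in its generic fibre. By Lemma 2.2, its degree zero part consists of the constants. By Proposition 2.8(b) and Nakayama's lemma, $H$ is generated by $1$ over $\Lambda\otimes A_N$. Thus $H=O_k$.

Since $\bar H$ is cyclic, Proposition 3.1 shows that $\bar H_D$ is one-dimensional and is the socle of $\bar H$. The target of (3.3) is nonzero in degree $D$. So the kernel of (3.3) misses the socle, and is zero. ∎

*Proof of Theorem 1.3.* By Theorem 3.2, $A_N/\operatorname{Ann}\Gamma$ is the permutation representation of $\mathcal S_n\times\mathcal S_k$ on $\mathcal T$. This action is free and has $\binom sk$ orbits. Now apply (3.1). ∎

## 4. Case of six holes

We shall show that Proposition 2.8(b) fails for $(p,q)=(12,6)$ in the two examples of Theorem 1.4. In both, $n=34$ and the shadow has shape $(5,5,3,3)$. We set $\alpha=\beta=0$ until Section 4.3.

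### 4.1. Construction

Let $\dim V=18$ and $\dim U=12$. Let $\Phi$ be the variety of filtrations $V=V^0\supset V^1\supset\dots\supset V^9=0$, together with two subspaces $U^\pm$, subject to the following conditions.

- The quotients $V_r=V^r/V^{r+1}$ have dimensions $(t_0,\dots,t_8)=(1,2,3,3,3,2,2,1,1)$.
- We have $\dim U^+=13$, $\dim U^-=11$, and
$$V^2\supset U^+\supset U+V^3,\qquad U\cap V^3\supset U^-\supset V^4.$$

Forgetting $V^3$ makes $\Phi$ a $\mathbb P^1$-bundle over a flag variety of $P$. So $\Phi$ is smooth and projective. It carries the vector bundles
$$\mathfrak a=\{X:XV^r\subset V^{r+1}\text{ for all }r,\ XU^+\subset U^-\},\qquad\mathfrak c=\{X:XV^r\subset V^{r+2}\text{ for all }r\},$$
of ranks $140$ and $102$. We have $[\mathfrak a,\mathfrak a]\subset\mathfrak c\subset\mathfrak a\subset\mathfrak p$.

For the first example, take the points $(8,0),(6,3),(4,5),(2,5),(0,7)$, with $(r_0,r_1)=(0,2)$. Then $v_3,v_4\in U$. For $X,Y\in\mathfrak a$, the five relations satisfy
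$$Y^3v_1\in V^3,\quad Y^2v_2-X^2v_1\in V^2,\quad v_3-X^2v_2\in V^2,\quad Y^2v_4-X^2v_3\in V^4,\quad -X^2v_4\in V^4.$$
For the second, take $(7,0),(6,2),(4,5),(2,7),(0,7)$, with $(r_0,r_1)=(1,3)$. Then $v_1,v_4\in U$, and
$$Y^2v_1\in V^4,\quad Y^3v_2-Xv_1\in V^3,\quad Y^2v_3-X^2v_2\in V^2,\quad v_4-X^2v_3\in V^2,\quad -X^2v_4\in V^4.$$
In either case these five subspaces define a subbundle $E'_\rho\subset E_\rho$, with
$$E_\rho/E'_\rho=V/V^3\oplus(V/V^2)^{\oplus2}\oplus(U/V^4)^{\oplus2}.\tag{4.1}$$
This quotient has rank $18$. So $\operatorname{rk}E'_\rho=w=\dim W_v$.

Let $\widetilde W=\operatorname{Tot}(\mathfrak a^2)\times W_v$, and let $g:\widetilde W\to\mathfrak p^2\times W_v$ be the natural projective map. On $\widetilde W$, the section $\sigma$ takes values in $E'=\mathfrak c\oplus E'_\rho$. Let $\mathcal K'=\bigwedge E'^*$ be the corresponding Koszul complex.

**Lemma 4.1.** *There is an isomorphism $\det E'^*[\operatorname{rk}E']\to\omega^\bullet_{\widetilde W/P}$ of degree $-44$.*

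*Proof.* We must show that the class $T_{\widetilde W}-\mathfrak p-E'$ has rank zero and trivial determinant. This class is $\Theta+W_v-E'_\rho$, where $\Theta=T_\Phi-\mathfrak p+2\mathfrak a-\mathfrak c$. Put
$$C_1=V^2/U^+,\quad C_2=U^+/V^3,\quad C_3=V^3/U^-,\quad C_4=U^-/V^4,\quad C_5=U/U^-,$$
of ranks $2,1,1,2,1$. A point of $GL(V)\times_P\Phi$ is obtained by choosing first the $V^r$, then $(U^+,U^-)$ in a $\mathbb P^2\times\mathbb P^2$, and then $U$ in a $\mathbb P^1$. Hence
$$\begin{aligned}\Theta={}&\sum_r\operatorname{Hom}(V_r,V_{r+1}-V_r)\\&+\operatorname{Hom}(C_2,C_1)+\operatorname{Hom}(C_4,C_3)+\operatorname{Hom}(C_5,C_2+C_3-C_5)-2\operatorname{Hom}(C_2,C_3).\end{aligned}$$
Its rank is $39-42+2+2+1-2=0$.

Write determinants additively, as $|\cdot|$. The first line contributes
$$\sum_r(t_{r-1}-t_{r+1})|V_r|=-2|V_0|-2|V_1|-|V_2|+|V^4|.$$
The second line contributes
$$|C_1|+|C_2|+|C_3|-|C_4|-2|C_5|=|V_2|+|V_3|-2|U/V^4|.$$
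So $|\Theta|=|V|-|V/V^3|-2|V/V^2|-2|U/V^4|$. By (4.1), the class $W_v-E'_\rho=E_\rho/E'_\rho-V$ has rank zero and the opposite determinant.

Finally, in both examples the degrees of the coordinates of $W_v$ add up to $-36\cdot9-24\cdot7=-492$. Those of $E'_\rho$ add up to $-12\cdot6-30\cdot7-18\cdot5=-372$. So the isomorphism has degree $2\cdot140-2\cdot102-492+372=-44$. ∎

Consider the bundle over $\Phi$ of complete flags refining the chain formed by $U$, $U^\pm$ and the $V^r$ with $r\ne3$. The derived direct image of its structure sheaf is $\mathcal O_\Phi$. Every element of $\mathfrak a$ is strictly triangular for each of these flags.

We may therefore pull back $\mathcal K$ and restrict from $E^*$ to $E'^*$. This gives a map $\mathcal G\to Rg_*\mathcal K'$ which preserves the unit. Its composite with multiplication by any element of $\mathfrak m$ is zero, because the diagonal entries vanish.

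Projection onto the last term of $\mathcal K'$, Lemma 4.1, and the Grothendieck trace now give
$$\theta:\ \mathcal G\longrightarrow Rg_*\mathcal K'\longrightarrow Rg_*\omega^\bullet_{\widetilde W/P}\longrightarrow\omega^\bullet.$$
The complex $Rg_*\mathcal K'$ is supported on $\mathfrak N\times W_v$. So by (2.5) we may view $\theta$ as an element of $H^0_{\mathfrak m}(\mathcal D)$. Let $\bar\theta$ be its average under $\mathcal S_6$.

### 4.2. Non-vanishing

**Proposition 4.2.** *The module $H^0(\bar{\mathcal H}_{12,6})$ has an $\mathcal S_6$-invariant element of degree $44$ which does not lie in $\mathfrak mH^0(\bar{\mathcal H}_{12,6})$.*

*Proof.* The class $\bar\theta$ restricts to an invariant linear form of degree $-44$ which kills $\mathfrak mH^0(\bar{\mathcal H}_{12,6})$. By Proposition 2.8(a), it suffices to prove that $\bar\theta\ne0$ in $H^0_{\mathfrak m}(\mathcal D)$.

Let $\xi\in\mathfrak N$ be multiplication by $(x,y)$ on
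$$V=\mathbb C[x,y]/(x^3,x^2y^3,xy^6,y^9),\qquad U=y^2V.$$
The Hilbert function of $V$ is $(t_r)$. Also $V^4\subset U\subset V^2$ and $\dim(U+V^3)=13$ when $V^r=(x,y)^rV$. So $\xi$ lies in the image of the projective map $g_0:\operatorname{Tot}(\mathfrak a^2)\to\mathfrak p^2$.

Over any base ring, a point above $\xi$ satisfies $V^r\supset(x,y)^rV$, and equality follows from the ranks. Then $U^+=U+V^3$ and $U^-=U\cap V^3$. The fibre over $\xi$ is thus one reduced point, and $g_0$ is a closed immersion over a neighbourhood of $\xi$.

Let $\mathfrak Z\subset\operatorname{Tot}(\mathfrak a^2)$ be the zero scheme of $[X,Y]\in\mathfrak c$, with Koszul complex $\mathcal K_{\mathfrak c}$. Its expected dimension is $\dim\mathfrak p$, because $\Theta$ has rank zero. It maps into $\mathfrak N$, which has dimension at most $\dim\mathfrak p$ by Lemma 2.6. So near $\xi$ the scheme $\mathfrak Z$ is a nonempty local complete intersection of codimension $\dim\mathfrak p$ in $\mathfrak p^2$, and $\mathcal K_{\mathfrak c}$ resolves $\mathcal O_{\mathfrak Z}$.

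Now forget the equivariance and take the derived restriction of $\bar\theta$ to $v=0$. The map $g$ and the support $\mathfrak N\times W_v$ are products with $W_v$. So this restriction commutes with the direct image, the trace and the local cohomology. The differentials coming from $\rho$ vanish at $v=0$.

Take the summand $\bigwedge^wE_\rho^*$ and precompose with the unit of $\mathcal R$. The unit is invariant, so $\bar\theta$ and $\theta$ give the same map. After a shift, this map is
$$\mathcal O_{\mathfrak p^2}\otimes\textstyle\bigwedge^wE_\rho^*\longrightarrow Rg_{0*}\big(\mathcal K_{\mathfrak c}\otimes\det E_\rho'^*\big)\longrightarrow\underline{R\Gamma}_{\mathfrak N}\,\omega_{\mathfrak p^2}[\dim\mathfrak p].$$
Near $\xi$ the middle term is $\omega_{\mathfrak Z}$, and the first arrow is surjective. The second arrow induces the natural map
$$\mathcal Ext^{\dim\mathfrak p}(\mathcal O_{\mathfrak Z},\omega_{\mathfrak p^2})\longrightarrow\mathcal H^{\dim\mathfrak p}_{\mathfrak N}(\omega_{\mathfrak p^2}).$$
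This is injective, because the lower local cohomology sheaves vanish. So the composite is nonzero, and $\bar\theta\ne0$. ∎

### 4.3. The strict inequality

We return to the family over $\Lambda$. Let $H=\mathcal H_{34,6}$, which is free by Proposition 3.1. We first pass from $18$ points to $40$.

**Lemma 4.3.** *Pullback makes $\mathcal H_{12,6}$ a direct summand of $H$. In particular it is a free $\Lambda$-module $H'$, with $H'/\Lambda_+H'=H^0(\bar{\mathcal H}_{12,6})$.*

*Proof.* Dividing $\mathbb C^{40}$ by the span of its first $22$ basis vectors gives a smooth map $Q_{34,6}\to Q_{12,6}$. It also gives a surjection between the bundles $E$, compatible with $\sigma$. We obtain a proper quasi-smooth map between the derived zero schemes, whose structure sheaves are the Koszul complexes.

The direct image $\mathcal F$ of the structure sheaf under a proper quasi-smooth map is a perfect complex [To]. Its rank is constant by Lemma 2.2(a), and it equals $22!$ by Lemma 2.2(b). So the composite of unit, multiplication and trace,
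$$\mathcal O\to\mathcal F\to R\mathcal End(\mathcal F)\to\mathcal O,$$
is invertible. This splits the unit. ∎

**Lemma 4.4.** *The inclusion $O_6\subset H$ is an equality outside a subset of codimension two of $\operatorname{Spec}\Lambda$.*

*Proof.* Consider the open set where the $\alpha_a$ are distinct or the $\beta_b$ are distinct. Its complement has codimension two. On this open set, $Z$ lies on a smooth curve, namely $g_0=0$ or $g_m=0$. So every submodule of a fibre of $\Omega$ is locally cyclic.

A chain of submodules is then determined, scheme-theoretically, by the supports of its successive quotients. Hence the proper map $F_{34,6}\to\operatorname{Spec}(\Lambda\otimes A_{40})$ is a closed immersion over this open set. In particular $F_{34,6}$ is finite over it and has the expected dimension. So $\mathcal K$ resolves its structure sheaf, and $H$ is generated by $1$ there. ∎

*Proof of Theorem 1.4 for the two examples.* Suppose that equality holds in (1.1).

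By Theorem 3.2 with no holes, the ring $O_0$ of polynomial functions on $\mathcal T_{40,0}$ is free over $\Lambda$, with fibre $A_{40}/\operatorname{Ann}\Delta_\mu$ at the origin. Multiplication by $\mathbf f$ on $O_0^{\mathcal S_6}$ has image isomorphic to $O_6^{\mathcal S_6}$. Its generic rank is $\binom{16}{6}34!$, and by (3.1) its rank at the origin is $\dim M^6_{i,j}$. These ranks agree by assumption. So the graded cokernel is free, and therefore $O_6^{\mathcal S_6}$ is free.

Sections of a free module extend across subsets of codimension two. Lemma 4.4 thus gives $H^{\mathcal S_6}=O_6^{\mathcal S_6}$.

By Lemma 4.3, the element of Proposition 4.2 lifts to an $\mathcal S_6$-invariant $\eta\in H'\subset H$ of degree $44$. As a function on $\mathcal T$, it is now given by a homogeneous polynomial in $\Lambda\otimes A_{40}$.

The function $\eta$ depends only on the last $18$ cells. So we may average this polynomial over the permutations of the first $22$ pairs of variables. On $\mathcal T$, a polarized power sum in those $22$ pairs equals an element of $\Lambda$ minus the same power sum in the other $18$. Hence $\eta\in(\Lambda\otimes A_{18})\cdot1$ in $H'$.

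Since $\eta$ has positive degree, its reduction lies in $\mathfrak mH^0(\bar{\mathcal H}_{12,6})$. This contradicts Proposition 4.2. ∎

### 4.4. More holes

**Lemma 4.5.** *Suppose that (1.1) is strict for $\mu$, $(i,j)$ and $k$. Insert a row or a column into $\mu$ so as to obtain a partition, and follow the cell $(i,j)$. If its shadow gains $s'$ cells, then (1.1) is strict for the new diagram with $k'$ holes whenever $k\le k'\le k+s'$.*

*Proof.* For a subscheme $Z'$ of length $N'$, let $R_{Z'}$ be the quotient of $A_{N'}$ by the radical of the bilinear form $\ell_{Z'}(\phi\psi)$. For $f\in\mathbb C[x,y]$ and $0\le e\le N'$, put
$$\kappa_e(Z',f)=\frac1{(N'-e)!}\,\dim\Big(\prod_{r>N'-e}f(x_r,y_r)\cdot R_{Z'}\Big)^{\mathcal S_e}.$$
This is a normalized rank of a bilinear form, so it can only drop under specialization in a flat family. It is unchanged if $f$ is multiplied by a unit on $Z'$. For a monomial scheme and $f=x^iy^j$, it equals $\dim M^e_{i,j}/(N'-e)!$ by (3.1).

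For a disjoint union, the Laplace expansion shows that $R_{Z'\sqcup Z''}$ is a product of copies of $R_{Z'}\otimes R_{Z''}$. There is one copy for each way of distributing the indices between the two parts. Taking invariants gives
$$\kappa_e(Z'\sqcup Z'',f)=\sum_{e'+e''=e}\kappa_{e'}(Z',f)\,\kappa_{e''}(Z'',f).$$

Apply Section 2.1 to the new diagram. Give the inserted row or column the parameter $t$, and set all other parameters to zero. For $t\ne0$, the scheme is the disjoint union of the monomial scheme of $\mu$ and a translated row or column $Z''$. On the first part, $f$ is a unit times $x^iy^j$. On the second, it is zero or a constant times a monomial whose shadow has size $s'$. So $\kappa_e(Z'',f)\le\binom{s'}e$ by (1.1).

Specializing to $t=0$, the number $\kappa_{k'}$ of the new diagram is at most
$$\sum_e\kappa_e(\mu,x^iy^j)\binom{s'}{k'-e}<\sum_e\binom se\binom{s'}{k'-e}=\binom{s+s'}{k'}.$$
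The inequality is strict because of the term $e=k$. ∎

*End of the proof of Theorem 1.4.* The two examples and the transpose of the first give strict inequality at $(4,0)$, $(2,2)$ and $(0,4)$ with six holes. Inserting rows at the bottom and columns at the left reaches every $(i,j)$ with $\lfloor i/2\rfloor+\lfloor j/2\rfloor\ge2$. Inserting copies of row $i$ just above it enlarges the shadow, and so reaches every $k\ge6$. ∎

## References

[A] J.-C. Aval, *On certain spaces of lattice diagram determinants*, arXiv:0711.0900.

[BBGHT] F. Bergeron, N. Bergeron, A. M. Garsia, M. Haiman and G. Tesler, *Lattice diagram polynomials and extended Pieri rules*, Adv. Math. 142 (1999), 244–334.

[BB] M. Boos and M. Bulois, *Parabolic conjugation and commuting varieties*, arXiv:1606.08840.

[BG] G. Bellamy and V. Ginzburg, *Some combinatorial identities related to commuting varieties and Hilbert schemes*, Math. Ann. 355 (2013).

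[BH] H. Bürgstein and W. H. Hesselink, *Algorithmic orbit classification for some Borel group actions*, Compositio Math. 61 (1987), 3–41.

[G] V. Ginzburg, *Isospectral commuting variety, the Harish-Chandra D-module, and principal nilpotent pairs*, Duke Math. J. 161 (2012); arXiv:1108.5367.

[GH] A. M. Garsia and M. Haiman, *A graded representation model for Macdonald's polynomials*, Proc. Natl. Acad. Sci. USA 90 (1993), 3607–3610.

[GKSX] P. L. Guo, M. Kang, C. Su and R. Xiong, *Macdonald intersections and the N!/k conjecture*, arXiv:2611.09638.

[GNR] E. Gorsky, A. Neguț and J. Rasmussen, *Flag Hilbert schemes, colored projectors and Khovanov–Rozansky homology*, Adv. Math. 378 (2021).

[H] M. Haiman, *Hilbert schemes, polygraphs and the Macdonald positivity conjecture*, J. Amer. Math. Soc. 14 (2001), 941–1006.

[K] V. V. Kashin, *Orbits of adjoint and coadjoint actions of Borel subgroups of semisimple algebraic groups* (Russian), in Problems in Group Theory and Homological Algebra, Yaroslavl, 1990.

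[M] S. H. Murray, *Conjugacy classes in maximal parabolic subgroups of general linear groups*, J. Algebra 233 (2000); arXiv:math/0001031.

[Te] C. Teleman, *The quantization conjecture revisited*, Ann. of Math. 152 (2000), 1–43.

[To] B. Toën, *Proper local complete intersection morphisms preserve perfect complexes*, arXiv:1210.2827.
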